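\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{block}[equation]{}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathrm J}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\Loj}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Cay}{\mathcal S}
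\newcommand{\CN}{\mathrm{CN}}
\newcommand{\CNN}{\mathrm{CN}_{\mathfrak N}}
\newcommand{\Tne}{\mathcal T_{\mathrm{ne}}}
\newcommand{\Fne}{\mathcal F^{\mathcal T}_{\mathrm{ne}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\capno}{Cap}
\DeclareMathOperator{\bx}{Box}
\DeclareMathOperator{\pr}{pr}
\newcommand{\newpol}[2]{\left\{\begin{array}{c}#1\\ \hline\hline #2\end{array}\right\}}

\title{On the polar invariants of Newton nondegenerate\\ hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:(\C^{n+1},0)\to(\C,0)$ be a Newton nondegenerate germ, whose singularity need not be isolated. We identify all polar invariants of $f$ and of its generic plane sections, that is, all slopes of Teissier's Jacobian polygons. They are the maximal axial numbers of certain facets of the Newton diagram of $fg$, where $g$ is a generic linear function. Whether a facet counts is decided by an elementary test on that facet alone.

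The test comes from a formula for the Jacobian polygons whose terms are all nonnegative, in contrast with the alternating formula of Sigur{\dh}sson, and from an exact criterion for a term to vanish.

As an application, we prove Sigur{\dh}sson's conjecture on the \L ojasiewicz exponent, in all dimensions and for all lattice triangulations of the Newton diagram.
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{block}
Let $f\in\C\{z_0,\ldots,z_n\}$ be a nonzero series of order at least two, and let $g$ be a generic linear function. Along each branch of their polar curve, $f$ and $g$ vanish to some orders $m_q$ and $n_q$. Teissier \cite{Tei} collects these numbers in the Jacobian polygon $\J(f,0)$. We call the ratios $m_q/n_q$ the \emph{polar invariants} of $f$. For an isolated singularity, the largest of them is $\Loj(f,0)+1$, where the \L ojasiewicz exponent $\Loj(f,0)$ is the least $\theta$ such that $\|z\|^\theta=O(\|\nabla f(z)\|)$ near $0$.

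Assume that $f$ is Newton nondegenerate \cite{Kou}. For plane curves, the polar invariants are read off the Newton diagram $\Gamma(f)$ in \cite{LP,Len}. For surfaces, Brzostowski, Krasi\'nski and Oleksik found the largest one \cite{BKO2}, and they proposed a formula for it in any dimension \cite{BKO1}. Sigur{\dh}sson \cite{Sig} disproved that formula. For isolated singularities, he expressed $\J(f,0)$ as an alternating sum of mixed volumes, and characterized $\Loj(f,0)$ by the Newton numbers of subdiagrams. Terms coming from different faces cancel in these expressions, so they do not show which faces produce polar invariants. For the largest invariant, he asked for a test which looks at one facet only, and he conjectured a description in terms of a triangulation.

We give such a test for \emph{every} polar invariant of \emph{every} generic plane section, without assuming that the singularity is isolated, and we prove the conjecture.
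\end{block}

\begin{block}\label{b:weights}
For $v\in\R^{n+1}_{>0}$, let $m_v$ and $n_v$ be the minima of $v$ on the Newton polyhedra $\Gamma_+(f)$ and $\Gamma_+(g)$, and let $K_f(v)$ and $K_g(v)$ be the faces where they are attained. Thus $n_v=\min_i v_i$, and $K_g(v)$ is spanned by the basis vectors of least weight. The faces of $\Gamma(fg)$ are the sums $K_f(v)+K_g(v)$, and those of dimension $n$ are its \emph{facets}. The \emph{maximal axial number} of $v$ is $\M(v)=m_v/n_v\geq2$.
\end{block}

\begin{definition}\label{d:polar}
Let $B=B_f\sqcup B_g$, where $B_f\subset K_f(v)$ and $B_g\subset K_g(v)$ are sets of lattice points, for some $v\in\R^{n+1}_{>0}$. We also view $u\in B$ as the monomial $z^u$.
\begin{enumerate}
\item The set $B$ is \emph{critical} if it satisfies exactly one nontrivial linear relation $\sum_{u\in B}\gamma_uu=0$ up to a factor, and $\sum_u\gamma_u\neq0$.
\item A variable is \emph{private} to $u\in B$ if it occurs in $z^u$ and in no other monomial of $B$. The \emph{private degree} of $u$ is the total degree of $z^u$ in its private variables.
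\item The set $B$ is \emph{polar} if it is critical, every variable occurs in it, and no element has private degree $1$.
\item More generally, $B$ is \emph{$c$-polar} if it is critical, every variable occurs in it, $|B_g|>c$, and private degree $1$ occurs for no element of $B_f$ and at most $c$ elements of $B_g$. The case $c=0$ is (iii).
\end{enumerate}
\end{definition}

\begin{thmA}[\ref{t:support}, \ref{c:loj}]\label{A}
Let $f$ be Newton nondegenerate, and $0\leq c\leq n$. The polar invariants of the restriction of $f$ to a generic linear subspace of codimension $c$ are precisely the numbers $\M(v)$, where $v$ is normal to a facet of $\Gamma(fg)$ and some set of vertices of $K_f(v)$ and $K_g(v)$ is $c$-polar. If the singularity is isolated, then $\Loj(f,0)+1$ is the largest of these numbers for $c=0$.
\end{thmA}

\begin{rem}
The facets of $\Gamma(f)$ would not suffice, even for the largest invariant. The diagram of $xy+z^3+x^4+y^5$ has two facets, with maximal axial numbers $4$ and $5$, while $\Loj+1=3$.
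\end{rem}

\begin{block}
To count the polar invariants with multiplicities, we choose a fine mixed subdivision of $\Gamma(fg)$, or equivalently a Cayley triangulation $\Cay$. Its simplices are sets $B$ as above. A minimal linearly dependent simplex $Z$ is a \emph{circuit}. It has a slope $\alpha(Z)=\M(v)$ and a lattice volume $\Vol(Z)$. Its link is a simplicial fan $\Sigma_Z$, which has a Newton number $\nu(\Sigma_Z)$.
\end{block}

\begin{thmA}[\ref{t:formula}, \ref{t:fan}]\label{B}
If $f$ is Newton nondegenerate, then for every $\alpha$,
\[
 \sum_{m_q/n_q=\alpha}(m_q-n_q)
 =\sum_{\substack{Z\in\Cay\text{ a circuit}\\ \alpha(Z)=\alpha}}\Vol(Z)\,\nu(\Sigma_Z).
\]
Each term on the right is nonnegative, and it is positive if and only if $Z$ is contained in a polar simplex of $\Cay$. A formula of the same kind holds for each generic plane section.
\end{thmA}

\begin{block}
Given a lattice triangulation $\T$ of $\Gamma(f)$, Sigur{\dh}sson attaches a virtual polygon $\CNN(\T/T)$ to each $T\in\T$. He uses these to single out a set $\Tne$ of simplices and a set $\Fne$ of coordinate facets, see \ref{b:conj}. The following is the conjecture of \cite[\S9]{Sig}. The diagram need not be convenient, and the triangulation need not be regular.
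\end{block}

\begin{thmA}[\ref{t:conj}]\label{C}
Let $f$ be Newton nondegenerate with an isolated singularity, which is not a Morse point if $n$ is odd. For every lattice triangulation $\T$ of $\Gamma(f)$,
\[
 \Loj(f,0)+1=\max_{T\in\Tne}\deg\CNN(\T/T)=\max_{F\in\Fne}\M(F).
\]
\end{thmA}

\begin{block}
Our starting point is the alternating formula of \cite{Sig}. Nonnegativity comes from Stanley's local $h$-vectors \cite{Sta1}, as anticipated in \cite{Sig}. Newton numbers in cones $\R^r\times\R^s_{\geq0}$ are used by Selyanin \cite{Sel1,Sel2}, who classifies the convex polytopes for which they vanish. Our fans need not come from convex polytopes. Larson, Payne and Stapledon \cite{LPS} give a necessary condition for a local $h$-polynomial to vanish, and the nonvanishing half of Theorem~\ref{t:fan} adapts their method of $U$-pyramids and full partitions. Grouping terms by circuits is modelled on the description of the edges of secondary polytopes in \cite{GKZ}.
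\end{block}

\begin{center}$*\quad*\quad*$\end{center}

\begin{block}
Section~\ref{s:jac} states the results quoted from \cite{Tei,Sig}, and extends the alternating formula to nonisolated singularities.

Section~\ref{s:fan} decides when the Newton number of a simplicial fan is zero.

Section~\ref{s:cayley} introduces Cayley triangulations and the fans $\Sigma_Z$.

Section~\ref{s:polar} contains the proofs of Theorems~\ref{A} and~\ref{B}, and examples.

Section~\ref{s:conj} proves Theorem~\ref{C}, and answers a further question from \cite{Sig}.
\end{block}

\section{Jacobian polygons and mixed volumes}\label{s:jac}

\begin{block}
In this section we set up notation and collect the analytic input. The Newton polygon of $x^a+y^b$ is written $\newpol{a}{b}$. For a rational combination of such polygons, set
\[
 h_\alpha(\Pi)=\sum_{a_i/b_i=\alpha}r_ib_i,\qquad\text{where}\qquad \Pi=\sum_ir_i\newpol{a_i}{b_i}.
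\]
These numbers determine $\Pi$. We write $\supp\Pi=\{\alpha\mid h_\alpha(\Pi)\neq0\}$ and $\deg\Pi=\max\supp\Pi$.
\end{block}

\begin{block}
Take generic linear coordinates $x_0,\ldots,x_n$. If the singularity is not isolated, we allow countably many genericity conditions. For $0\leq d\leq n$, let $H=\{x_{d+1}=\cdots=x_n=0\}$. The polar curve $P^{(d+1)}$ consists of those components of
\[
 \{\partial_{x_0}f=\cdots=\partial_{x_{d-1}}f=0\}\subset H
\]
on which $f$ is not identically zero. It is a curve or empty \cite{HL}. Let $m_q,n_q$ be the orders of $f$ and $x_d$ along its branches, listed with multiplicity, and set
\[
 \J^{(d+1)}(f,0)=\sum_q\newpol{m_q}{n_q},\qquad
 \AJ(f,0)=\sum_{d=0}^n(-1)^{n-d}\J^{(d+1)}(f,0).
\]
We abbreviate $\J=\J^{(n+1)}$ and $h^{(d+1)}_\alpha=h_\alpha(\J^{(d+1)}(f,0))$. Thus, as $t\to0$, the number $h_\alpha^{(d+1)}$ counts the points of $P^{(d+1)}\cap\{x_d=t\}$ at which $|f|\asymp|t|^\alpha$.
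\end{block}

\begin{block}\label{b:known}
Suppose that the singularity is isolated, and let $\mu^{(d)}$ be the Milnor number of a generic $d$-dimensional section, with $\mu^{(0)}=1$. By \cite{Tei}, the curve $P^{(d+1)}$ is transverse to $\{x_d=0\}$, and
\begin{equation}\label{e:tei}
 \sum_\alpha h^{(d+1)}_\alpha=\mu^{(d)},\qquad
 \sum_\alpha(\alpha-1)h^{(d+1)}_\alpha=\mu^{(d+1)},\qquad
 \deg\J(f,0)=\Loj(f,0)+1.
\end{equation}
By \cite[\S6]{Sig},
\begin{equation}\label{e:sig}
 \deg\J^{(d+1)}(f,0)\leq\Loj(f,0)+1,\qquad \deg\AJ(f,0)=\Loj(f,0)+1,
\end{equation}
where the equality excludes Morse points with $n$ odd. We use \eqref{e:sig} only in Section~\ref{s:conj}.
\end{block}

\begin{block}
From now on $f$ is Newton nondegenerate: its initial forms on compact faces have no critical points in $(\C^*)^{n+1}$. A \emph{coordinate facet} of a diagram is a face of dimension $s=|I|-1$ contained in $\R^I$, for some nonempty $I\subset\{0,\ldots,n\}$. It has a primitive normal vector $v\in\Z^I_{>0}$. The notation of \ref{b:weights} applies to $v$, by giving very large weights to the remaining variables. Let $V_s$ be the mixed volume on $v^\perp\subset\R^I$, normalized so that $V_s(K^s)=1$ when $K$ is a fundamental parallelepiped of $v^\perp\cap\Z^I$.
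\end{block}

\begin{prop}\label{p:alt}
For $0\leq c\leq n$ and every $\alpha$,
\begin{equation}\label{e:alt}
 h_\alpha^{(n+1-c)}=\sum_{\M(v)=\alpha}(-1)^{n-s}\,n_v\sum_{k=0}^s\binom kc\,s!\,V_s\bigl(K_f(v)^{s-k},K_g(v)^k\bigr),
\end{equation}
where $v$ runs through the primitive normals of the coordinate facets of $\Gamma(fg)$.
\end{prop}

\begin{proof}
Set $d=n-c$. For isolated singularities, this is the formula for $\J^{(d+1)}$ in \cite[\S7]{Sig}, where the inner sum is called $W^{(d+1)}(v)+W^{(d)}(v)$.

In general, let $f_N=f+\sum_ia_iz_i^N$ with generic $a_i$. By Sard's theorem $f_N$ is nondegenerate. Being convenient, it has an isolated singularity. For $N>\alpha$, the right side of \eqref{e:alt} is the same for $f$ and $f_N$. We show that so is the left side when $N$ is large, in coordinates generic for $f$ and all $f_N$. This is clear if $d=0$, so let $d\geq1$.

Write $t=x_d$ and $G=(\partial_{x_0}f,\ldots,\partial_{x_{d-1}}f)|_H$, and define $G_N$ likewise. Fix an integer $A$ larger than $\alpha$ and all $m_q/n_q$, and an integer $\kappa\geq2$ such that $\|x\|^\kappa=o(|t|)$ on $P^{(d+1)}$. Choose an integer $a>A$ such that, in each slice with $t\neq0$ small, the closed balls of radius $|t|^a$ around the points of $P^{(d+1)}$ are disjoint. On such a ball, $|f|\asymp|t|^{m_q/n_q}$. For small $\varepsilon$, the set
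\[
 \Omega=\{x\in H\mid \|x\|^\kappa\leq|t|\leq\varepsilon,\ |f(x)|\geq|t|^A,\ x\text{ lies in none of the open balls}\}
\]
is compact and subanalytic, and contains the boundary spheres. On $\Omega$, the map $G$ vanishes only at $0$. The \L ojasiewicz inequality gives $b$ such that $|t|^b=O(\|G\|)$ on $\Omega$.

Let $N-1>\kappa\max(a,b)$, and let $t\neq0$ be small. Then $\|G_N-G\|<\|G\|$ on $\Omega$, and $f_N-f=O(|t|^a)$ wherever $\|x\|^\kappa\leq|t|$. By Rouch\'e's theorem, $G_N$ and $G$ have equally many zeros in each ball, and $|f_N|\asymp|f|$ there. By transversality, the other points of the polar curve of $f_N$ satisfy $\|x\|^\kappa\leq|t|$. They are not in $\Omega$, so $f_N=O(|t|^A)$ at these points, and they do not contribute to $h_\alpha$.
\end{proof}

\section{Nonvanishing for the Newton number of a fan}\label{s:fan}

\begin{block}
This section is combinatorial, and its goal is Theorem~\ref{t:fan}. An \emph{orthant fan} is a simplicial fan $\Sigma$ with support $\R^r\times\R^E_{\geq0}$, for a finite set $E$ of \emph{variables}, together with a nonzero point of $\Z^r\times\Z^E$ on each ray. These points need not be primitive. We identify a cone with its set $F$ of marked points, and call $F$ a \emph{face}. The empty face is included. Set
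\[
 \var(F)=\{j\in E\mid u_j>0\text{ for some }u\in F\}.
\]
The face is \emph{full} if $\var(F)=E$, and \emph{coordinate} if $|F|=r+|\var(F)|$. Private variables and private degrees in $F$ are defined as in Definition~\ref{d:polar}, using only the variables in $E$.

Let $\det F$ be the index of $\Z F$ in the lattice of $\spn F$. Let $\bx(T)$ be the set of lattice points $\sum_{u\in T}\lambda_uu$ with all $0<\lambda_u<1$, and $\capno(T)=|\bx(T)|$, so that $\capno(\emptyset)=1$. Then $\det F=\sum_{T\subset F}\capno(T)$. Define
\[
 \nu(\Sigma)=\sum_{F\text{ coordinate}}(-1)^{|E\setminus\var(F)|}\det F,\qquad
 \CN(\Sigma)=\sum_{F\text{ coordinate}}(-1)^{|E\setminus\var(F)|}.
\]
For $T\in\Sigma$, the sets $F\setminus T$ with $T\subset F\in\Sigma$, taken modulo $\spn T$, form an orthant fan $\Sigma/T$ with variables $E\setminus\var(T)$. The face $F\setminus T$ is full, or coordinate, exactly when $F$ is, and its elements keep their private variables. Hence
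\begin{equation}\label{e:cap}
 \nu(\Sigma)=\sum_{T\in\Sigma}\capno(T)\,\CN(\Sigma/T).
\end{equation}
\end{block}

\begin{rem}\label{r:cap}
If $\capno(T)\neq0$, then no element of $T$ has private degree $1$ in a set containing $T$. Otherwise, the corresponding coordinate of a point of $\bx(T)$ would lie strictly between $0$ and $1$.
\end{rem}

\begin{thm}\label{t:fan}
Every orthant fan satisfies $0\leq\CN(\Sigma)\leq\nu(\Sigma)$. Moreover, $\nu(\Sigma)>0$ if and only if $\Sigma$ has a full face in which no element has private degree $1$.
\end{thm}

\begin{block}\label{b:ring}
Let $R$ be the Stanley--Reisner ring of $\Sigma$ over $\Q$, with generators $x_u$, and set $x^F=\prod_{u\in F}x_u$. Let $\theta$ denote the sequence of the $\rho=r+|E|$ elements $\theta_j=\sum_uu_jx_u$, one for each coordinate of $\R^r\times\R^E$. Let $\omega\subset R$ be the ideal generated by the $x^F$ with $F$ full.

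The complex $\Sigma$ is a sphere or a ball, and its interior faces are the full ones. We use the following standard facts \cite[Chapters II and III]{Sta2}. The ring $R$ is free over $\Q[\theta]$, of rank equal to the number of maximal faces, and $\omega$ is its canonical module. The degree $\rho$ part of $\omega/\theta\omega$ is one dimensional, spanned by $x^F$ for any maximal face $F$. Multiplication into this part pairs $R/\theta R$ and $\omega/\theta\omega$ perfectly.

The next lemma is a form of Stanley's theorem on local $h$-vectors \cite{Sta1}. We prove it for orthant fans by the decomposition argument of \cite{BBFK}.
\end{block}

\begin{lemma}\label{l:stanley}
The number $\CN(\Sigma)$ is the dimension of the image of $\omega$ in $R/\theta R$. It is positive if and only if $\omega^2\not\subset\theta\omega$.
\end{lemma}

\begin{proof}
For $I\subset E$, let $R_I$, $\omega_I$ and $A_I=\Q[\theta]$ be the objects associated with the subfan supported on $\R^r\times\R^I_{\geq0}$. By induction on $I$, we construct graded vector spaces $L_I$ and isomorphisms of $A_I$-modules
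\[
 R_I\cong\bigoplus_{I'\subset I}L_{I'}\otimes A_I,
\]
such that restriction to $I_1\subset I$ kills the summands with $I'\not\subset I_1$, and is induced by $A_I\to A_{I_1}$ on the others.

The quotient $R_I/\omega_I$ is the inverse limit of the $R_{I_1}$ with $I_1\subsetneq I$. By induction, therefore,
\[
 R_I/\omega_I\cong\bigoplus_{I'\subsetneq I}L_{I'}\otimes A_I\Big/\Bigl(\prod_{j\in I\setminus I'}\theta_j\Bigr).
\]
The minimal graded free cover of this module is $\bigoplus_{I'\subsetneq I}L_{I'}\otimes A_I$. As $R_I$ is free, it is the direct sum of this cover and a free module $L_I\otimes A_I$ contained in $\omega_I$. This completes the induction. It also identifies $L_I$ with the kernel of $R_I/\theta R_I\to R_I/(\theta R_I+\omega_I)$, which is the image of $\omega_I$.

Comparing ranks, the number of coordinate faces with $\var(F)=I$ is $\sum_{I'\subset I}\dim L_{I'}$. M\"obius inversion gives $\CN(\Sigma)=\dim L_E$. The last assertion follows from the perfect pairing.
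\end{proof}

\begin{lemma}\label{l:zero}
If every full face has an element with exactly one private variable, then $\CN(\Sigma)=0$.
\end{lemma}

\begin{proof}
Consider the monomials $y$ whose support is a full face $F$, and which are divisible by $x_u^2$ whenever $u$ has a private variable in $F$. Every nonzero monomial in $\omega^2$ is of this kind. We prove $y\in\theta\omega$ by descending induction on $|F|$.

Let $u\in F$ have $j$ as its only private variable. Then $y/x_u\in\omega$, and
\[
 \theta_j\,y/x_u=u_jy+\sum_{w\notin F,\ w_j>0}w_j\,x_wy/x_u .
\]
A nonzero term in the last sum has support $F\cup\{w\}$. In that face, neither $u$ nor $w$ has a private variable, and the other elements have gained none. By induction the term lies in $\theta\omega$, and hence so does $y$. Now apply Lemma~\ref{l:stanley}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fan}]
The inequalities follow from \eqref{e:cap} and Lemma~\ref{l:stanley}. Suppose that every full face has an element of private degree $1$. By Remark~\ref{r:cap}, Lemma~\ref{l:zero} applies to $\Sigma/T$ whenever $\capno(T)\neq0$. Thus $\nu(\Sigma)=0$ by \eqref{e:cap}.

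Conversely, let $F$ be maximal among the full faces with no element of private degree $1$. Let $\pr(u)$ be the set of private variables of $u$ in $F$, and $U=\{u\in F\mid\pr(u)\neq\emptyset\}$. Since $F$ is full, the fan $\Sigma/F$ is complete.

\emph{Step 1: the span of $F$.}
Let $F\sqcup G$ be a face, with $G\neq\emptyset$. By maximality, it has an element $u$ of private degree $1$. Since $F$ is full, we have $u\in F$, and the private degree of $u$ in $F$ is at least $2$. Therefore
\begin{equation}\label{e:star}
 \text{there are $u\in U$ and $j,k\in\pr(u)$ with $j\notin\var(G)$ and $k\in\var(G)$.}
\end{equation}
Let $W\supset\spn F$ be the space of those $p$ with $p_j/u_j=p_k/u_k$ for all $u\in U$ and $j,k\in\pr(u)$. By \eqref{e:star}, the space $W/\spn F$ meets the relative interior of no nonzero cone of $\Sigma/F$. Hence $W=\spn F$, and $\Sigma/F$ has dimension $\delta=\sum_{u\in U}(|\pr(u)|-1)$.

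\emph{Step 2: an intersection number.}
Let $V$ be the complete simplicial toric variety of $\Sigma/F$. The ring $R/\theta R$ of this fan is $H^*(V;\Q)$, with $x_w$ a positive multiple of the class of the corresponding toric divisor \cite[\S10]{Dan}. For $u\in U$, the effective $\Q$-divisors
\[
 D_j=\sum_{w}\frac{w_j}{u_j}\,x_w,\qquad j\in\pr(u),
\]
where $w$ runs through the marked points of $\Sigma/F$, all have the same class $\xi_u$. A suitable common multiple of these divisors is cut out by sections $s_j$ of one line bundle, whose ratios $s_j/s_k$ are characters of the torus.

The conditions $s_j=s_k$, for $u\in U$ and $j,k\in\pr(u)$, amount to $\delta$ equations. Their solution set contains the identity of the torus. By \eqref{e:star} it misses every boundary orbit, since on that orbit $s_k$ is zero and $s_j$ is nowhere zero. A complete subvariety of a torus is finite. So the solution set is finite and nonempty, and $\dim V=\delta$ gives
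\begin{equation}\label{e:xi}
 \prod_{u\in U}\xi_u^{\,|\pr(u)|-1}\neq0\quad\text{in }H^*(V;\Q).
\end{equation}

\emph{Step 3: a nonzero term in \eqref{e:cap}.}
For $u\in U$, let $d_u=\gcd(u_j\mid j\in\pr(u))$. Choose a lattice point $p$ with $p_j=u_j/d_u$ for $j\in\pr(u)$, and $p_j=1$ for all nonprivate $j\in E$. By Step~1, we can write $p=\sum_{u\in F}\lambda_uu$, and $\lambda_u=1/d_u$ for $u\in U$. Set
\[
 T=\{u\in F\mid\lambda_u\notin\Z\},\qquad U'=U\setminus T .
\]
Taking fractional parts shows $\capno(T)\neq0$. If $u\in U'$, then $d_u=1$ and the private degree of $u$ is not $1$, so $|\pr(u)|\geq2$. Thus $\prod_{u\in U'}\xi_u\neq0$ by \eqref{e:xi}.

Split $F\setminus(T\cup U')$ into $F_+$, where $\lambda_u\geq1$, and $F_-$, where $\lambda_u\leq0$. A variable $j\notin\var(T\cup U')$ is not private, so it occurs in at least two elements of $F_+\cup F_-$. Since $\sum_u\lambda_uu_j=1$, it must occur both in $F_+$ and in $F_-$. So $F_+\cup U'$ and $F_-\cup U'$ are full faces of $\Sigma/T$.

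Now let $R,\omega,\theta$ refer to $\Sigma/T$. Setting to zero the generators outside the closed star of $F\setminus T$, and dividing by $\theta$, gives a surjection $R\to H^*(V;\Q)$. It sends $x_u$ to $-\xi_u$ for $u\in U'$. Multiplication by $x^{F\setminus T}$ induces an $R$-linear map $H^*(V;\Q)\to\omega/\theta\omega$. This map is injective, because it sends a generator of the one dimensional socle to the monomial of a maximal face. Hence
\[
 x^{F_+\cup U'}\,x^{F_-\cup U'}=x^{F\setminus T}\,x^{U'}\notin\theta\omega .
\]
By Lemma~\ref{l:stanley} we have $\CN(\Sigma/T)>0$, and so $\nu(\Sigma)>0$.
\end{proof}

\section{Cayley triangulations and circuits}\label{s:cayley}

\begin{block}
In this section we rewrite \eqref{e:alt} as a sum over simplices, and show that the relevant links are orthant fans. The polytopes
\[
 Q_v=\conv\bigl(K_f(v)\times\{0\}\cup K_g(v)\times\{1\}\bigr),\qquad v\in\R_{>0}^{n+1},
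\]
and their faces form a polytopal complex. A \emph{Cayley triangulation} $\Cay$ is a lattice triangulation of this complex. Dropping the last coordinate, we write the vertex set of a simplex as $B=B_f\sqcup B_g\subset\Z^{n+1}$. Slicing at height $1/2$ shows that the polytopes
\[
 [B]=\conv B_f+\conv B_g,\qquad B\in\Cay,\quad B_f\neq\emptyset\neq B_g,
\]
form a polyhedral subdivision of $\Gamma(fg)$, with $\dim[B]=|B|-2$. This is the Cayley trick \cite[\S9.2]{DRS}. We write $\var(B)$ for the set of variables occurring in $B$, and $\epsilon(B)=(-1)^{n+1-|\var(B)|}$.
\end{block}

\begin{block}
Let $\sum\gamma_uu=0$ be a relation among points of $K_f(v)\cup K_g(v)$, and let $\gamma_f$ and $\gamma_g$ be the sums of its coefficients over the two faces. Applying $v$ gives
\begin{equation}\label{e:rel}
 m_v\gamma_f+n_v\gamma_g=0.
\end{equation}
Since $m_v\neq n_v$, we have $\gamma_f+\gamma_g=0$ if and only if $\gamma_f=\gamma_g=0$, that is, if and only if the relation is an affine relation in $Q_v$. It follows that a simplex of $\Cay$ is either linearly independent or critical.

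It also follows that a critical set $B$ is affinely independent, both in $Q_v$ and in $\R^{n+1}$. Its affine hull in $\R^{n+1}$ is $\spn B$. Let $\Vol(B)$ be the volume of the simplex $\conv B\subset\spn B$, normalized so that unimodular simplices have volume $1$. The \emph{circuit} of $B$ is the set of elements appearing in its relation. It meets both $B_f$ and $B_g$, and its elements have no private variables. By \eqref{e:rel}, the number
\[
 \alpha(B)=-\gamma_g/\gamma_f=\M(v)
\]
depends only on the circuit. A \emph{coordinate cell} is a simplex $B\in\Cay$ with $|B|=|\var(B)|+1$. It is linearly dependent, hence critical.
\end{block}

\begin{lemma}\label{l:exist}
\begin{enumerate}
\item Every lattice triangulation $\T$ of $\Gamma(f)$ extends to a Cayley triangulation.
\item Every critical set is a simplex of some Cayley triangulation.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use $\T$ at height $0$, and treat the other faces by increasing dimension. In each of them, take the first vertex at height $1$, in the order of the variables, and cone it over the triangulated facets not containing it. This pulling construction is compatible with passing to faces.

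For (ii), lift the points of the critical set $B$ to level $0$, and all other lattice points of the complex to level $1$. The induced regular subdivisions of the $Q_v$ agree on common faces, and the simplex $B$ is one of their cells. A small generic perturbation of the levels gives a triangulation which keeps this cell.
\end{proof}

\begin{lemma}\label{l:link}
Let $Y\in\Cay$ be critical. The sets $B\setminus Y$ with $Y\subset B\in\Cay$, taken modulo $\spn Y$, form an orthant fan $\Sigma_Y$, whose variables are those not in $\var(Y)$. An element of $B\setminus Y$ has the same private degree in this face as in $B$. Furthermore,
\begin{equation}\label{e:link}
 \Vol(Y)\,\nu(\Sigma_Y)=\sum_B\epsilon(B)\Vol(B),\qquad \CN(\Sigma_Y)=\sum_B\epsilon(B),
\end{equation}
where $B$ runs through the coordinate cells containing $Y$.
\end{lemma}

\begin{proof}
The cones over the cells $[B]$ form a fan. Let $p$ be a relative interior point of $[Y]$. Suppose that a weight $v\geq0$ attains its minimum $m_v+n_v$ on $\Gamma_+(fg)$ at $p$. Then $v$ equals $m_v$ on $Y_f$ and $n_v$ on $Y_g$, so $m_v=\alpha(Y)n_v$ as in \eqref{e:rel}. If the minimum is positive, then $n_v>0$, and all entries of $v$ are positive.

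So every facet of $\Gamma_+(fg)$ through $p$ is either compact or contained in a coordinate hyperplane. A ray in $\R^{n+1}_{\geq0}$ close to the ray through $p$ therefore enters $\Gamma_+(fg)$ in a compact facet. Hence the cones over the cells $[B]$ with $B\supset Y$ cover a neighborhood of $p$ in $\R^{n+1}_{\geq0}$, even if $f$ is not convenient.

The cone over $[Y]$ lies in $\spn Y$, and both have dimension $|Y|-1$. Dividing its star by $\spn Y$, we thus get a fan with support
\[
 \bigl(\R^{\var(Y)}/\spn Y\bigr)\times\R_{\geq0}^{\{0,\ldots,n\}\setminus\var(Y)}.
\]
Since $Y_f$ and $Y_g$ are nonempty, the image of the cone over $[B]$ is generated by $B\setminus Y$. These generators are linearly independent, because the only relation of $B$ lies in $Y$. So we have an orthant fan, with $r=|\var(Y)|-|Y|+1$, and its coordinate faces correspond to the coordinate cells.

The claim on private degrees is immediate. Finally, the affine hull of $Y$ is $\spn Y$, which gives $\Vol(B)=\Vol(Y)\det(B\setminus Y)$, and \eqref{e:link} follows.
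\end{proof}

\begin{lemma}\label{l:cells}
With $B$ running through the coordinate cells,
\[
 (\alpha-1)\,h_\alpha^{(n+1-c)}=\sum_{\alpha(B)=\alpha}\epsilon(B)\binom{|B_g|-1}{c}\Vol(B).
\]
\end{lemma}

\begin{proof}
The polytopes $[B]$ are precisely the top dimensional cells in the coordinate facets of $\Gamma(fg)$. Fix such a facet, with primitive normal $v\in\Z^I_{>0}$ and $\M(v)=\alpha$. For a cell in it, let $\iota(B)$ be the index in $v^\perp\cap\Z^I$ of the lattice generated by the differences within $B_f$ and within $B_g$. The mixed volume $s!\,V_s(K_f(v)^{s-k},K_g(v)^k)$ is the sum of the $\iota(B)$ over the cells with $|B_g|=k+1$, see \cite[\S2]{HS}.

The difference between a point of $B_f$ and a point of $B_g$ has weight $m_v-n_v$. Hence
\[
 \Vol(B)=(m_v-n_v)\,\iota(B)=(\alpha-1)\,n_v\,\iota(B).
\]
Substitute this in \eqref{e:alt}, noting that $(-1)^{n-s}=\epsilon(B)$.
\end{proof}

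\section{The polar invariants from the Newton diagram}\label{s:polar}

\begin{block}
In this section we prove Theorems~\ref{A} and~\ref{B}. Fix a Cayley triangulation $\Cay$, and choose an element $e_Z\in Z_g$ in each circuit $Z\in\Cay$. A \emph{$c$-pair} $(Z,C)$ consists of a circuit $Z$ and a set $C$ of $c$ basis vectors other than $e_Z$, such that $Z\cup C\in\Cay$. The set $C$ may meet $Z$.
\end{block}

\begin{thm}\label{t:formula}
For $0\leq c\leq n$ and every $\alpha$,
\[
 (\alpha-1)\,h_\alpha^{(n+1-c)}=\sum_{\substack{(Z,C)\text{ a $c$-pair}\\ \alpha(Z)=\alpha}}\Vol(Z\cup C)\,\nu(\Sigma_{Z\cup C}).
\]
Every term is nonnegative. The term of $(Z,C)$ is positive if and only if $Z\cup C$ lies in a simplex $B\in\Cay$ in which every variable occurs, and in which no element outside $C$ has private degree $1$.
\end{thm}

\begin{proof}
A coordinate cell $B$ contains exactly one circuit $Z$, and $\alpha(B)=\alpha(Z)$. So $\binom{|B_g|-1}{c}$ is the number of $c$-pairs with $Z\cup C\subset B$. Exchange the order of summation in Lemma~\ref{l:cells}, and apply \eqref{e:link}. The remaining assertions follow from Theorem~\ref{t:fan} and Lemma~\ref{l:link}, as the elements of $Z$ have private degree $0$.
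\end{proof}

\begin{thm}\label{t:support}
For $0\leq c\leq n$ and $\alpha\in\Q_{>1}$, the following are equivalent.
\begin{enumerate}
\item $\alpha\in\supp\J^{(n+1-c)}(f,0)$.
\item The triangulation $\Cay$ has a $c$-polar simplex $B$ with $\alpha(B)=\alpha$.
\item There is a $c$-polar set $B$ with $\alpha(B)=\alpha$.
\item There is a facet of $\Gamma(fg)$, with normal $v$, such that $\M(v)=\alpha$ and some set of vertices of $K_f(v)$ and $K_g(v)$ is $c$-polar.
\end{enumerate}
\end{thm}

\begin{proof}
A simplex $B$ as in Theorem~\ref{t:formula} is $c$-polar, since $B_g\supset C\sqcup\{e_Z\}$. Conversely, let $B\in\Cay$ be $c$-polar, with circuit $Z$. Its elements of private degree $1$ lie in $B_g\setminus Z$, and there are at most $c$ of them. As $|B_g|>c$, they are contained in a set $C\subset B_g\setminus\{e_Z\}$ of size $c$. The term of $(Z,C)$ is then positive. Thus (i) and (ii) are equivalent, for any choice of $\Cay$.

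Clearly (ii) and (iv) each imply (iii), and (iii) implies (i) by Lemma~\ref{l:exist}(ii). Finally, assume (i). Triangulate $\Gamma(f)$ without new vertices, extend this to a Cayley triangulation, and take $B$ as in (ii). A maximal cone of $\Sigma_B$ gives a cell of dimension $n$ containing $[B]$. The facet of $\Gamma(fg)$ containing this cell satisfies (iv).
\end{proof}

\begin{cor}\label{c:loj}
If the singularity is isolated, then $\Loj(f,0)=\max\M(v)-1$, where $v$ runs through the normals of those facets of $\Gamma(fg)$ for which some set of vertices of $K_f(v)$ and $K_g(v)$ is polar.
\end{cor}

\begin{proof}
Combine Theorem~\ref{t:support} with \eqref{e:tei}.
\end{proof}

\begin{example}
Let $f=z^2+x^3z+x^2y^2+y^7$, a singularity of type $T_{2,6,7}$. We find three polar sets:
\[
\begin{array}{c|c|c|c|c}
 v&B&Z&\alpha(Z)&\Vol(Z)\\ \hline
 (1,1,2)&x^2y^2,\ z^2,\ x,\ y&x^2y^2,\ x,\ y&4&3\\
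 (1,2,3)&z^2,\ x^3z,\ x^2y^2,\ x&z^2,\ x^3z,\ x&6&5\\
 (5,2,7)&y^7,\ x^2y^2,\ z^2,\ y&y^7,\ y&7&6
\end{array}
\]
The volumes add up to $\mu=14$. So each $\nu(\Sigma_Z)$ is $1$, and the polar invariants are $4$, $6$ and $7$. The first is not the maximal axial number of any coordinate facet of $\Gamma(f)$.
\end{example}

\begin{example}
The counterexample of \cite[\S9]{Sig} to the conjecture of \cite{BKO1} is a Morse point whose diagram has a facet with vertices $xz,xw,yz,yw,z^3,w^3$. Here $v=(2,2,1,1)$, $\M(v)=3$, and $K_g(v)$ has vertices $z,w$. Our test discards this facet.

Indeed, the first four monomials satisfy a relation with coefficient sum zero, so a polar set $B$ omits one of them, say $xz$. Then $xw\in B$, and $x$ is private to it, so $w$ must be private to it too. Hence $yw\notin B$, and in the same way $yz\in B$ has both its variables private. This leaves $B=\{xw,yz\}$, which is not critical.
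\end{example}

\begin{example}
Without nondegeneracy, Corollary~\ref{c:loj} fails even as a lower bound. The function $(y+z)^2+x^2z+z^3+x^4$ has type $D_4$, so $\Loj+1=3$. Its diagram carries the polar set $B=\{x^4,y^2,z^2,x\}$, with $\alpha(B)=4$.
\end{example}

\section{The \L ojasiewicz exponent from a triangulation}\label{s:conj}

\begin{block}\label{b:conj}
In this section we prove Theorem~\ref{C}, starting with the definitions of \cite[\S9]{Sig}. Let $\T$ be a lattice triangulation of $\Gamma(f)$, regarded as a set of nonempty simplices. Let $\T_c$ consist of those $S\in\T$ with $|S|=|\var(S)|$. Such an $S$ is top dimensional in a coordinate facet, whose primitive normal defines $m_S$, $n_S$ and $\M(S)$. For $T\in\T\cup\{\emptyset\}$, set
\[
 \CNN(\T/T)=\sum_{T\subset S\in\T_c}\frac{\epsilon(S)}{m_S}\newpol{m_S}{n_S},\qquad
 \lambda_\alpha(T)=\sum_{\substack{T\subset S\in\T_c\\ \M(S)=\alpha}}\epsilon(S).
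\]
Then $\lambda_\alpha(T)=\alpha\,h_\alpha(\CNN(\T/T))$. For isolated singularities, it is shown in \cite[\S9]{Sig} that
\begin{equation}\label{e:ajcap}
 \AJ(f,0)=\sum_{T\in\T\cup\{\emptyset\}}\capno(T)\,\CNN(\T/T).
\end{equation}
Let $\Tne$ be the set of $T\in\T$ with $\capno(T)\,\CNN(\T/T)\neq0$.\footnote{The definition in \cite{Sig} is printed with ``$=0$''. The discussion before it and the example after it show that ``$\neq0$'' is meant.} Let $\Fne$ be the set of coordinate facets $F$ of $\Gamma(f)$ containing some $T\in\Tne$ with $\deg\CNN(\T/T)\geq\M(F)$.

The difficulty is that terms of degree above $\Loj(f,0)+1$ might cancel in \eqref{e:ajcap}. The next result rules this out. It restricts all slopes of each term, and holds for nonisolated singularities as well.
\end{block}

\begin{thm}\label{t:terms}
If $T\in\T\cup\{\emptyset\}$ and $\capno(T)\neq0$, then
\[
 \supp\CNN(\T/T)\subset\bigcup_{d=0}^n\supp\J^{(d+1)}(f,0).
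\]
\end{thm}

\begin{proof}
Extend $\T$ to a Cayley triangulation $\Cay$. We claim that $B\mapsto B_f$ is a bijection from the coordinate cells with $|B_g|=1$ to $\T_c$. For such a cell, $B_f$ consists of $|\var(B)|$ linearly independent vectors, so $\var(B_f)=\var(B)$ and $B_f\in\T_c$. Moreover, $B$ lies in $Q_v$, where $v$ is the normal of $B_f$. Conversely, a simplex $S\in\T_c$ with normal $v$ is top dimensional in the facet $K_f(v)\times\{0\}$ of $Q_v$. So it lies in exactly one maximal simplex of $Q_v$, whose remaining vertex has height $1$. This proves the claim. The bijection satisfies $\epsilon(B)=\epsilon(B_f)$ and $\alpha(B)=\M(B_f)$.

For any coordinate cell $B$, with circuit $Z$, the sum of $(-1)^{|C|}$ over all $C\subset B_g\setminus\{e_Z\}$ is $1$ if $|B_g|=1$, and $0$ otherwise. With \eqref{e:link}, this gives
\[
 \lambda_\alpha(T)=\sum_{c=0}^n(-1)^c\sum_{(Z,C)}\CN(\Sigma_{Z\cup C\cup T}),
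\]
where $(Z,C)$ runs through the $c$-pairs with $\alpha(Z)=\alpha$ and $Z\cup C\cup T\in\Cay$.

If $\lambda_\alpha(T)\neq0$, then $\CN(\Sigma_Y)\neq0$ for one of these simplices $Y=Z\cup C\cup T$. By Theorem~\ref{t:fan} we have $\nu(\Sigma_Y)>0$, so there is a simplex $B\supset Y$ in which every variable occurs, and no element outside $Y$ has private degree $1$. Neither does any element of $Z$, nor, by Remark~\ref{r:cap}, any element of $T$. Thus the term of $(Z,C)$ in Theorem~\ref{t:formula} is positive, and $\alpha\in\supp\J^{(n+1-c)}(f,0)$.
\end{proof}

\begin{thm}\label{t:conj}
Assume that the singularity is isolated, and not a Morse point if $n$ is odd. Then $\Tne$ is nonempty, and
\[
 \Loj(f,0)+1=\max_{T\in\Tne}\deg\CNN(\T/T)=\max_{F\in\Fne}\M(F).
\]
\end{thm}

\begin{proof}
Set $\alpha=\Loj(f,0)+1$. By Theorem~\ref{t:terms} and \eqref{e:sig}, we have $\deg\CNN(\T/T)\leq\alpha$ for all $T\in\Tne$. Hence $\M(F)\leq\alpha$ for all $F\in\Fne$.

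By \eqref{e:sig} and \eqref{e:ajcap}, there is a $T\in\T\cup\{\emptyset\}$ with $\capno(T)\lambda_\alpha(T)\neq0$. We must show that $T$ can be taken nonempty. Let $\varphi$ be the positively homogeneous function on the cone over $\Gamma(f)$ which equals $1$ on $\Gamma(f)$, and set
\[
 \chi(T)=\sum_{p\in\bx(T)}e^{2\pi i\varphi(p)}.
\]
Let $S\in\T_c$ have primitive normal $v$. On the cone over $S$, we have $\varphi=v/m_S$. The character $e^{2\pi iv/m_S}$ of the finite group $\Z^{\var(S)}/\Z S$ is nontrivial, since $m_S\geq2$. The sets $\bx(T)$ with $T\subset S$ together represent each element of this group once, so $\sum_{T\subset S}\chi(T)=0$. Multiplying by $\epsilon(S)$ and summing over the $S$ with $\M(S)=\alpha$ gives
\[
 \lambda_\alpha(\emptyset)=-\sum_{T\in\T}\chi(T)\,\lambda_\alpha(T).
\]
As $\chi(T)=0$ when $\capno(T)=0$, we find in all cases a $T\in\T$ with $\capno(T)\lambda_\alpha(T)\neq0$.

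This $T$ lies in $\Tne$, and $\deg\CNN(\T/T)=\alpha$. It is contained in some $S\in\T_c$ with $\M(S)=\alpha$, and the coordinate facet of $S$ belongs to $\Fne$.
\end{proof}

\begin{block}
Let $s_\alpha(\Gamma(f))$ be the union of the faces $K_f(v)$ with $\M(v)\leq\alpha$. The first question at the end of \cite[\S8]{Sig} asks whether, for $\alpha=\Loj(f,0)+1$, a nondegenerate function with this diagram has an isolated singularity. The answer is yes.
\end{block}

\begin{prop}
Let $f$ have an isolated singularity, and set $\alpha=\Loj(f,0)+1$. If $f'$ is Newton nondegenerate and $s_\alpha(\Gamma(f))\subset\Gamma_+(f')\subset\Gamma_+(f)$, then $f'$ has an isolated singularity, and $\J^{(d+1)}(f',0)=\J^{(d+1)}(f,0)$ for all $d$.
\end{prop}

\begin{proof}
Form $f'_N$ as in the proof of Proposition~\ref{p:alt}, with $N>\max(\alpha,\mu(f)+1)$. The weights with $\M(v)\leq\alpha$, and the faces they support, are the same for $f$ and $f'_N$. By \eqref{e:alt}, so are the numbers $h_\beta^{(d+1)}$ with $\beta\leq\alpha$. For $f$, those with $\beta>\alpha$ vanish by \eqref{e:sig}.

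Thus $h^{(d+1)}_\beta(f'_N)\geq h^{(d+1)}_\beta(f)$ for all $\beta$. By \eqref{e:tei}, if the two functions have the same $\mu^{(d)}$, then they have the same $\J^{(d+1)}$, and hence the same $\mu^{(d+1)}$. Induction from $\mu^{(0)}=1$ gives $\mu(f'_N)=\mu(f)$. By finite determinacy, $f'$ is right equivalent to $f'_N$, so its singularity is isolated. The same induction now applies to $f'$ itself.
\end{proof}

\begin{thebibliography}{BBFK02}

\bibitem[BBFK02]{BBFK} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler and L.~Kaup. Combinatorial intersection cohomology for fans. \emph{Tohoku Math. J.} 54 (2002), 1--41.

\bibitem[BKO12]{BKO1} S.~Brzostowski, T.~Krasi\'nski and G.~Oleksik. A conjecture on the \L ojasiewicz exponent. \emph{J. Singul.} 6 (2012), 124--130.

\bibitem[BKO20]{BKO2} S.~Brzostowski, T.~Krasi\'nski and G.~Oleksik. The \L ojasiewicz exponent of non-degenerate surface singularities. arXiv:2010.06071.

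\bibitem[Dan78]{Dan} V.~I.~Danilov. The geometry of toric varieties. \emph{Russian Math. Surveys} 33 (1978), 97--154.

\bibitem[DRS10]{DRS} J.~A.~De Loera, J.~Rambau and F.~Santos. \emph{Triangulations}. Springer, 2010.

\bibitem[GKZ94]{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky. \emph{Discriminants, resultants, and multidimensional determinants}. Birkh\"auser, 1994.

\bibitem[HL73]{HL} H.~A.~Hamm and L\^e D.~T. Un th\'eor\`eme de Zariski du type de Lefschetz. \emph{Ann. Sci. \'Ecole Norm. Sup.} 6 (1973), 317--355.

\bibitem[HS95]{HS} B.~Huber and B.~Sturmfels. A polyhedral method for solving sparse polynomial systems. \emph{Math. Comp.} 64 (1995), 1541--1555.

\bibitem[Kou76]{Kou} A.~G.~Kouchnirenko. Poly\`edres de Newton et nombres de Milnor. \emph{Invent. Math.} 32 (1976), 1--31.

\bibitem[Len08]{Len} A.~Lenarcik. On the Jacobian Newton polygon of plane curve singularities. \emph{Manuscripta Math.} 125 (2008), 309--324.

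\bibitem[LP00]{LP} A.~Lenarcik and A.~P\l oski. Polar invariants of plane curves and the Newton polygon. \emph{Kodai Math. J.} 23 (2000), 309--319.

\bibitem[LPS22]{LPS} M.~Larson, S.~Payne and A.~Stapledon. The local motivic monodromy conjecture for simplicial nondegenerate singularities. arXiv:2209.03553.

\bibitem[Sel20]{Sel1} F.~Selyanin. Arnold's monotonicity problem. arXiv:2006.11795.

\bibitem[Sel25]{Sel2} F.~Selyanin. Newton numbers, vanishing polytopes and algebraic degrees. arXiv:2507.03661.

\bibitem[Sig25]{Sig} B.~Sigur{\dh}sson. On the Jacobian polygon and \L ojasiewicz exponent of isolated complex hypersurface singularities. arXiv:2509.06150.

\bibitem[Sta92]{Sta1} R.~P.~Stanley. Subdivisions and local $h$-vectors. \emph{J. Amer. Math. Soc.} 5 (1992), 805--851.

\bibitem[Sta96]{Sta2} R.~P.~Stanley. \emph{Combinatorics and commutative algebra}, second edition. Birkh\"auser, 1996.

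\bibitem[Tei77]{Tei} B.~Teissier. Vari\'et\'es polaires I. Invariants polaires des singularit\'es d'hypersurfaces. \emph{Invent. Math.} 40 (1977), 267--292.

\end{thebibliography}
\end{document}
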